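\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[breaklinks,colorlinks,citecolor=teal,linkcolor=teal,urlcolor=teal]{hyperref}
\usepackage[alphabetic]{amsrefs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\fa{\mathfrak{a}}

\begin{document}

\title{Bernstein-Sato polynomials of ideals via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Musta\c{t}\u{a} identifies the Bernstein-Sato polynomial of an ideal
$(f_1,\ldots,f_r)$ with the reduced Bernstein-Sato polynomial of $\sum_{i=1}^rf_iy_i$.
We give a short proof, straight from the two functional equations. The point is that
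for $s=s_1+\ldots+s_r$, both $t_1^{s_1}\cdots t_r^{s_r}$ and $(t_1y_1+\ldots+t_ry_r)^s$
are homogeneous of degree $s$ in $t$, so that their derivatives obey the same chain rule
and the same Euler identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, complex algebraic variety. We write $\cD_X$ for its
sheaf of differential operators and $\bullet$ for their action. For a nonzero
$f\in\cO_X(X)$, the polynomials $c(s)\in\C[s]$ that satisfy
$$
c(s)f^s\in\cD_X[s]\bullet f^{s+1}
$$
inside $\cO_X[1/f,s]f^s$ form an ideal $I_f$. This ideal is nonzero (see \cite{Bernstein}
and \cite{Bjork}), and its monic generator $b_f(s)$ is the \emph{Bernstein-Sato polynomial}
of $f$. When $f$ vanishes somewhere, $-1$ is a root of $b_f(s)$, and one calls
$\widetilde{b}_f(s)=b_f(s)/(s+1)$ the \emph{reduced} Bernstein-Sato polynomial.

Budur, Musta\c{t}\u{a}, and Saito attached a similar polynomial to an ideal $\fa$ generated
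by nonzero functions $f_1,\ldots,f_r\in\cO_X(X)$. As in \cite{Mustata}, we take as
definition the following functional equation from \cite[Section~2.10]{BMS}. Let
$s_1,\ldots,s_r$ be variables, put $s=s_1+\ldots+s_r$, and write $|u|=\sum_iu_i$ for
$u\in\Z^r$. Then $b_{\fa}(s)$ is the monic generator of the ideal $J$ of all
$b(s)\in\C[s]$ that satisfy
\begin{equation}\label{eq_ideal}
b(s)f_1^{s_1}\cdots f_r^{s_r}\in\sum_{u\in\Z^r,\,|u|=1}\cD_X[s_1,\ldots,s_r]\bullet
\Bigg(\prod_{u_i<0}\binom{s_i}{-u_i}\Bigg)f_1^{s_1+u_1}\cdots f_r^{s_r+u_r}.
\end{equation}
Our purpose is to give a simpler proof of the following result, which is
\cite[Theorem~1.1]{Mustata}.

\begin{thm}[Musta\c{t}\u{a}]\label{thm_main}
Let $\fa=(f_1,\ldots,f_r)$ be as above, let $y_1,\ldots,y_r$ be the coordinates on $\A^r$,
and consider $g=\sum_{i=1}^rf_iy_i$ on $X\times\A^r$. Then $I_g=(s+1)J$. In other words,
$b_{\fa}(s)=\widetilde{b}_g(s)$.
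\end{thm}

The theorem reduces questions about ideals to questions about hypersurfaces. It is applied
in this way in \cite{Mustata} to log canonical thresholds, rational singularities, and
the Strong Monodromy Conjecture.

We know of two earlier proofs. The one in \cite{Mustata} specializes $s$ to the nonnegative
integers, expands the powers of $g$ by the multinomial theorem, compares the coefficients
of all monomials in $y$, and then passes from integer exponents back to variables
$s_1,\ldots,s_r$. The second one is due to Chen, Dirks, Musta\c{t}\u{a}, and Olano, who
prove a more general statement in \cite[Section~3]{CDMO}. They compare the direct image
of $\cO_X$ under the graph embedding of $(f_1,\ldots,f_r)$ with the partially microlocalized
direct image for $g$. To deduce Theorem~\ref{thm_main}, one then needs Saito's theorem
that the microlocal $b$-function equals the reduced one \cite[Proposition~0.3]{Saito}, and
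the translation between the $V$-filtration definition of $b_{\fa}(s)$ and (\ref{eq_ideal}).
Dirks and Perlman \cite[Theorem~F]{DP} have extended the microlocal approach to singular
ambient varieties.

The proof below uses neither specialization and multinomial expansion, nor graph embeddings
and microlocalization, and it quotes no result about $b$-functions. We regard
$f_1^{s_1}\cdots f_r^{s_r}$ and $g^s$ as the values at $t=(f_1,\ldots,f_r)$ of
\begin{equation}\label{eq_two_functions}
t_1^{s_1}\cdots t_r^{s_r}\quad\text{and}\quad (t_1y_1+\ldots+t_ry_r)^s.
\end{equation}
In both cases, the action of $\cD_X$ on the values of the $t$-derivatives is dictated by the
chain rule, and that of $s$ by Euler's identity. The two families of derivatives therefore
span isomorphic $\cD_X[s]$-modules, in which the two functional equations differ only by the
factor $s+1$. The isomorphism is an elementary form of a map from \cite{CDMO}; see
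Remark~\ref{rmk_earlier} for what we owe to each of the earlier proofs.

The next section contains the proof, followed by three remarks.

\section{The comparison of the two functional equations}

Throughout, $\alpha$ and $\beta$ denote elements of $\Z_{\geq 0}^r$, and $e_1,\ldots,e_r$ is
the standard basis of $\Z^r$. We write $f^{\beta}=f_1^{\beta_1}\cdots f_r^{\beta_r}$, and
similarly for $y^{\alpha}$ and $\partial_y^{\beta}$. We also put
$[z]_m=z(z-1)\cdots(z-m+1)$, with $[z]_0=1$. Since $[z]_m$ is monic of degree $m$, these
polynomials are linearly independent over any coefficient ring.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Both functional equations can be checked over the members of an affine open cover of $X$,
so let $X={\rm Spec}(R)$. The ring $D=\Gamma(X,\cD_X)$ is then generated by $R$ and the
derivations of $R$. In the $D[s]$-modules
$$
R[1/(f_1\cdots f_r),s_1,\ldots,s_r]f_1^{s_1}\cdots f_r^{s_r}\quad\text{and}\quad
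R[y_1,\ldots,y_r,1/g,s]g^s,
$$
consider the elements obtained by applying $\partial_t^{\alpha}$ to
(\ref{eq_two_functions}) and setting $t_i=f_i$, namely
$$
F_{\alpha}=\prod_{i=1}^r[s_i]_{\alpha_i}f_i^{s_i-\alpha_i}\quad\text{and}\quad
G_{\alpha}=[s]_{|\alpha|}\,y^{\alpha}g^{s-|\alpha|}.
$$
Each family is linearly independent over $R$. Indeed, if $c_{\alpha}\in R$, then the
coefficient of $\prod_i[s_i]_{\alpha_i}f_i^{s_i}$ in $\sum c_{\alpha}F_{\alpha}$ is
$c_{\alpha}/f^{\alpha}$, and the coefficient of $[s]_mg^s$ in $\sum c_{\alpha}G_{\alpha}$ is
$g^{-m}\sum_{|\alpha|=m}c_{\alpha}y^{\alpha}$.

Let $E$ stand for either $F$ or $G$. Since
$F_{\alpha+e_i}=\frac{s_i-\alpha_i}{f_i}F_{\alpha}$ and
$G_{\alpha+e_i}=\frac{(s-|\alpha|)y_i}{g}G_{\alpha}$, in both cases we have the chain rule
and Euler's identity:
$$
\xi\bullet E_{\alpha}=\sum_{i=1}^r\xi(f_i)E_{\alpha+e_i}\quad\text{and}\quad
(s-|\alpha|)E_{\alpha}=\sum_{i=1}^rf_iE_{\alpha+e_i},
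$$
where $\xi$ is any derivation of $R$. Hence the $R$-span of each family is a $D[s]$-module,
and the $R$-linear bijection $\psi$ between these spans given by
$\psi(F_{\alpha})=G_{\alpha}$ is $D[s]$-linear. If we put
$$
N_E=\sum_{|\beta|=|\alpha|+1}D[s]\bullet f^{\beta}E_{\alpha},
$$
then $\psi(N_F)=N_G$, and so for every $b(s)\in\C[s]$ we have
\begin{equation}\label{eq_equivalence}
b(s)F_0\in N_F\quad\text{if and only if}\quad b(s)G_0\in N_G.
\end{equation}
It remains to recognize these two conditions.

The first one is (\ref{eq_ideal}). Indeed, fix $u\in\Z^r$ with $|u|=1$. The elements
$f^{\beta}F_{\alpha}$ with $\beta-\alpha=u$ are the products
$\prod_i[s_i]_{\alpha_i}f_i^{s_i+u_i}$ with $\alpha_i\geq\max\{-u_i,0\}$ for all $i$. The
smallest $\alpha$ gives a nonzero constant times the generator indexed by $u$ in
(\ref{eq_ideal}), and the others give $\C[s_1,\ldots,s_r]$-multiples of it. Thus $N_F$
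generates the right-hand side of (\ref{eq_ideal}) over $\C[s_1,\ldots,s_r]$. But $N_F$ is
already stable under each $s_i$, because
$(s_i-\alpha_i)f^{\beta}F_{\alpha}=f^{\beta+e_i}F_{\alpha+e_i}$.

For the second one, note that $\Gamma(X\times\A^r,\cD_{X\times\A^r})[s]\bullet g^{s+1}$ is
generated over $D[s]$ by the elements
$$
y^{\alpha}\partial_y^{\beta}\bullet g^{s+1}
=[s+1]_{|\beta|}\,f^{\beta}y^{\alpha}g^{s+1-|\beta|}.
$$
We grade $R[y_1,\ldots,y_r,1/g,s]g^s$ by the degree in $y$, with the symbol $g^s$ in degree
$0$. The action of $D[s]$ preserves degrees, and the above element has degree
$|\alpha|+1-|\beta|$. When this degree is $0$, the element equals
$(s+1)f^{\beta}G_{\alpha}$. As $c(s)g^s$ has degree $0$ for every $c(s)\in\C[s]$, we see that
$$
c(s)\in I_g\quad\text{if and only if}\quad c(s)G_0\in (s+1)N_G.
$$
The latter condition forces $c(-1)=0$. Writing $c(s)=(s+1)b(s)$ and canceling the
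non-zero-divisor $s+1$, it becomes $b(s)G_0\in N_G$. By (\ref{eq_equivalence}), we conclude
that $I_g=(s+1)J$.
\end{proof}

\begin{rmk}
The argument does not require knowing that $J\neq 0$. Therefore, like the proof in
\cite{Mustata}, it derives the existence of $b_{\fa}(s)$ from that of $b_g(s)$.
\end{rmk}

\begin{rmk}
Since $\psi$ is $D[s]$-linear, the same operators solve both equations. Given finitely many
$P_{\alpha,\beta}\in D[s]$, with $|\beta|=|\alpha|+1$, we have
$b(s)F_0=\sum P_{\alpha,\beta}\bullet f^{\beta}F_{\alpha}$ if and only if
$$
(s+1)b(s)g^s=\sum P_{\alpha,\beta}\,y^{\alpha}\partial_y^{\beta}\bullet g^{s+1}.
$$
For example, if $f_i=x_i$ are the coordinates on $X=\A^r$, then
$(s+r)F_0=\sum_i\partial_{x_i}\bullet x_iF_0$ turns into the classical identity
$(s+1)(s+r)g^s=\sum_i\partial_{x_i}\partial_{y_i}\bullet g^{s+1}$ for $g=\sum_ix_iy_i$.
\end{rmk}

\begin{rmk}\label{rmk_earlier}
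The description of the right-hand side of (\ref{eq_ideal}) by means of the elements
$f^{\beta}F_{\alpha}$ corresponds to the last step of the proof in \cite{Mustata}, where
these elements emerge from the multinomial computation. The grading by the degree in $y$ and
the map $\psi$ have their counterparts in \cite{CDMO}. In the notation of that paper,
$F_{\alpha}$ and $G_{\alpha}$ correspond, up to the sign $(-1)^{|\alpha|}$, to
$\partial_t^{\alpha}\delta_{\mathbf f}$ and $y^{\alpha}\partial_z^{|\alpha|}\delta_g$, so
$\psi^{-1}$ is the degree $0$ part of the map $\varphi$ in \cite[Proposition~3.2]{CDMO}.
The simplification comes from two facts. First, this part of $\varphi$ can be defined
without inverting $\partial_z$, and only its $D[s]$-linearity is needed. Second, the identity
$y^{\alpha}\partial_y^{\beta}\bullet g^{s+1}=(s+1)f^{\beta}G_{\alpha}$ for
$|\beta|=|\alpha|+1$ exhibits the factor $s+1$ directly, which makes microlocal
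$b$-functions and Saito's theorem unnecessary.
\end{rmk}

\section*{References}
\begin{biblist}

\bib{Bernstein}{article}{
   author={Bern\v{s}te\u{\i}n, I. N.},
   title={Modules over a ring of differential operators. An investigation of
   the fundamental solutions of equations with constant coefficients},
   journal={Funkcional. Anal. i Prilo\v{z}en.},
   volume={5},
   date={1971},
   number={2},
   pages={1--16},
}

\bib{Bjork}{book}{
   author={Bj{\"o}rk, J.-E.},
   title={Analytic ${\mathcal D}$-modules and applications},
   series={Mathematics and its Applications},
   publisher={Kluwer Academic Publishers},
   date={1993},
}

\bib{BMS}{article}{
   author={Budur, N.},
   author={Musta\c{t}\u{a}, M.},
   author={Saito, M.},
   title={Bernstein-Sato polynomials of arbitrary varieties},
   journal={Compos. Math.},
   volume={142},
   date={2006},
   number={3},
   pages={779--797},
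}

\bib{CDMO}{article}{
   author={Chen, Q.},
   author={Dirks, B.},
   author={Musta\c{t}\u{a}, M.},
   author={Olano, S.},
   title={$V$-filtrations and minimal exponents for local complete intersections},
   journal={J. Reine Angew. Math.},
   volume={811},
   date={2024},
   pages={219--256},
   note={arXiv:2208.03277},
}

\bib{DP}{article}{
   author={Dirks, B.},
   author={Perlman, M.},
   title={Microlocal Bernstein-Sato polynomials on singular ambient varieties},
   date={2026},
   note={Preprint, arXiv:2607.06376},
}

\bib{Mustata}{article}{
   author={Musta\c{t}\u{a}, M.},
   title={Bernstein-Sato polynomials for general ideals vs. principal ideals},
   journal={Proc. Amer. Math. Soc.},
   volume={150},
   date={2022},
   number={9},
   pages={3655--3662},
   note={arXiv:1906.03086},
}

\bib{Saito}{article}{
   author={Saito, M.},
   title={On microlocal $b$-function},
   journal={Bull. Soc. Math. France},
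   volume={122},
   date={1994},
   number={2},
   pages={163--184},
}

\end{biblist}

\end{document}
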